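\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dof}{\mathrm{dof}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\tJ}{\widetilde{J}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sure}{SURE}

\begin{document}
\title{\bf The degrees of freedom of convex regularizers\\ for general design matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper is about the degrees of freedom ($\dof$) of least squares with a convex penalty and an arbitrary design. We prove that, for almost every observation, the Jacobian of the response can be computed from \emph{any} solution, through the pseudo-inverse of the Hessian of the objective along any sufficiently smooth family passing through that solution. No uniqueness, restricted injectivity, non-degeneracy or partial smoothness is assumed. This contains the known formulas for the Lasso and for definable partly smooth penalties. It also gives an unbiased estimator of the $\dof$ of nuclear norm regularization for every design, a case left open by Vaiter et al. We determine the exact order of smoothness that is needed: $C^k$ suffices when the kernel of the Hessian has dimension less than $k$, and it does not when this dimension is $k$. The formula cannot hold for all convex penalties, since we construct a strictly convex $C^2$ penalty on $\R^3$ for which it is wrong at every observation. On the other hand, for almost every design, its proximal form holds for every closed convex penalty.
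\end{abstract}

\paragraph{Keywords:} Lasso, nuclear norm, degrees of freedom, $\sure$, Morse--Sard theorem.
\paragraph{AMS classification code:} Primary 62J07, secondary 49J52, 90C31.

\section{Introduction}

\subsection{Problem statement}
Let the data $y\in\R^n$ follow the linear model
\[
y=Ax^0+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2\Id).
\]
The unknown $x^0$ lies in a real vector space $X$, and the design $A:X\to\R^n$ is linear. Usually $X=\R^p$, but $X$ may also be a space of measures. Given a proper convex penalty $J:X\to\R\cup\{+\infty\}$, which includes the regularization parameter, one estimates $x^0$ by solving
\begin{equation}\label{P}\tag{$\mathrm P(y)$}
V(y)=\min_{x\in X}\ \tfrac12\|y-Ax\|^2+J(x).
\end{equation}
The Lasso is the case $J=\lambda\|\cdot\|_1$. Except in Theorem~\ref{th3}, we assume that the minimum is attained for every $y$. There may be many solutions, but they have a common image $\hmu(y)$ under $A$, called the response, and $\hmu$ is Lipschitz (Lemma~\ref{lem1}). By Stein's lemma \cite{stein}, the $\dof$ of the response \cite{efron} satisfies
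\begin{equation}\label{stein}
df:=\sum_{i=1}^n\frac{\cov(\hmu_i(y),y_i)}{\sigma^2}=\E\big(\divg\hmu(y)\big),
\end{equation}
and $\sure=\|y-\hmu(y)\|^2-n\sigma^2+2\sigma^2\divg\hmu(y)$ is unbiased for the prediction risk.

The problem is to express $\divg\hmu(y)$ in terms of a computed solution. If the solution is a differentiable function of $y$, one differentiates the optimality conditions. For a general design this is not available: the solution map can be multivalued, or single-valued and nowhere differentiable.

\subsection{Contributions and related work}
Dossal, Kachour, Fadili, Peyr\'e and Chesneau \cite{dossal} solved the problem for the Lasso with arbitrary $A$, extending \cite{zou}. For almost every $y$, the Jacobian $D\hmu(y)$ is the orthogonal projector on the span of the active columns of a solution, provided these columns are independent. Tibshirani and Taylor \cite{tib} showed independently that any solution may be used. Beyond polyhedral penalties, the most general results we know are those of Vaiter et al.\ \cite{vaiter} for partly smooth penalties and of Poon and Peyr\'e \cite{poon} for measures. Both rest on the implicit function theorem. They need a solution with an invertible Hessian, and they use o-minimality to discard the exceptional observations.

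We prove three results.
\begin{itemize}
\item The Hessian formula holds for every design, almost every $y$ and every solution, however degenerate, under a smoothness assumption alone (Theorem~\ref{th1}).
\item The order of smoothness in Theorem~\ref{th1} is optimal, and the formula is false for general convex penalties, even $C^2$ ones (Theorem~\ref{th2}).
\item For almost every design, no smoothness is needed (Theorem~\ref{th3}).
\end{itemize}
The proof of Theorem~\ref{th1} never differentiates a solution. It studies the second-order contact between the objective and the value function $V$.

\subsection{Overview of the paper}
The results are stated in Section~\ref{results} and compared with the literature in Section~\ref{prior}. Section~\ref{examples} works out three examples. All proofs of the theorems are in Section~\ref{proofs}, and Section~\ref{discussion} concludes.

\section{Main results}\label{results}

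\subsection{An unbiased estimator of the $\dof$}
We begin with notation. The Moore--Penrose pseudo-inverse of $H$ is $H^+$. ``Definable'' refers to a fixed o-minimal structure on the real field \cite{dries}, for instance the semi-algebraic sets.

Let $2\le k\le\infty$. A \emph{$C^k$ chart} consists of an open set $\Theta\subset\R^d$, $d\geq0$, a map $\theta\mapsto x_\theta$ from $\Theta$ to $X$, and a function $\tJ:\Theta\to\R$, such that
\[
\tJ(\theta)\ge J(x_\theta),\qquad\text{and both $\tJ$ and $a(\theta):=Ax_\theta$ are of class $C^k$.}
\]
The basic example is a parametrization of a manifold on which $J$ is smooth, with $\tJ(\theta)=J(x_\theta)$. However, $\theta\mapsto x_\theta$ need not be injective or an immersion. Put
\[
f(y,\theta)=\tfrac12\|y-a(\theta)\|^2+\tJ(\theta)\ \ge\ V(y).
\]
We call $\theta$ \emph{optimal for $y$} if $f(y,\theta)=V(y)$. Then $x_\theta$ solves \eqref{P}, and we set
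\begin{equation}\label{defs}
\Gamma=Da(\theta),\qquad
H=\nabla^2_\theta f(y,\theta)=\Gamma^\Tr\Gamma+\nabla^2\tJ(\theta)-\sum_{i=1}^n\big(y_i-\hmu_i(y)\big)\nabla^2a_i(\theta),
\end{equation}
\[
\Delta(y,\theta)=\Gamma H^+\Gamma^\Tr\in\R^{n\times n}.
\]

\begin{theo}\label{th1}
Let $A$ and $J$ be arbitrary, and fix a $C^k$ chart. There is a set $G\subset\R^n$ of full Lebesgue measure such that, for every $y\in G$, the response is differentiable at $y$ and
\begin{equation}\label{main}
D\hmu(y)=\Delta(y,\theta)
\end{equation}
for every $\theta$ that is optimal for $y$, as soon as one of the following holds:
\begin{enumerate}
\item[(a)] $\dim\ker H\le k-1$, which is automatic if $k\geq d+1$, and in particular if $k=\infty$;
\item[(b)] $k\ge3$, the set $\Theta$ and the function $\tJ$ are convex, and $a$ is affine;
\item[(c)] $\Theta$, $a$ and $\tJ$ are definable.
\end{enumerate}
\end{theo}

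Case (b) covers every affine piece on which $J$ is $C^3$, in any dimension. Note that nothing is assumed about $J$ outside the chart, apart from convexity.

\begin{cor}\label{cor1}
Take countably many charts, each of which has $k\ge d+1$ or satisfies (b) or (c). Suppose that for almost every $y$ one of them contains an optimal point $\theta(y)$. Then, however the chart and the point are chosen,
\[
\divg\hmu(y)=\tr\Delta(y,\theta(y))\quad\text{a.e.},\qquad df=\E\big(\tr\Delta(y,\theta(y))\big).
\]
If $X=\R^p$ and $J$ is definable, there are finitely many such charts in which every solution is represented by an optimal point. For these, $G$ can be taken open, with $\hmu$ of class $C^1$ on $G$ and $\R^n\setminus G$ definable of dimension at most $n-1$.
\end{cor}

\subsection{Optimality of the smoothness assumptions}
One would like \eqref{main} to hold whenever it makes sense, that is, for all $C^2$ charts. This is false, and the thresholds above are the right ones. Recall \cite{lewis,vaiter} that a closed convex function $J$ is \emph{partly smooth} relative to a manifold $\mathcal M$ if $J|_{\mathcal M}$ is $C^2$, the subspace parallel to $\partial J(x)$ is the normal space of $\mathcal M$ at each $x\in\mathcal M$, and $\partial J$ is continuous relative to $\mathcal M$.

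\begin{theo}\label{th2}
Let $n=1$ and $Ax=x_1$.
\begin{enumerate}
\item[(i)] There is a strictly convex, coercive $C^2$ function $J:\R^3\to\R$ such that, for every $y\in\R$, we have $\hmu(y)=y/2$ and, at the unique solution $x$,
\[
A\big(A^\Tr A+\nabla^2J(x)\big)^+A^\Tr\le 2/5 .
\]
Thus $df=1/2$, whereas the Hessian formula has expectation at most $2/5$ for all $x^0$ and $\sigma$.
\item[(ii)] For every integer $k\ge2$ there is a closed convex function $J$ on $\R^{k+2}$, partly smooth relative to the cylinder $\mathcal M=(-1,2)\times\mathbb S^k$ and of class $C^k$ on $\mathcal M$, with the following properties. For all $y\in(0,2)$ we have $\hmu(y)=y/2$. For all but countably many of these $y$, the solution is unique and lies in $\mathcal M$, and in local coordinates on $\mathcal M$ we have $\dim\ker H=k$ and $\Delta<1/2$.
\end{enumerate}
\end{theo}

By (ii), $k-1$ cannot be replaced by $k$ in case (a), for any finite $k$. By (i), $C^3$ cannot be replaced by $C^2$ in case (b), and definability cannot be dropped in case (c).

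\subsection{Arbitrary convex penalties}
The last result shows that such failures require an exceptional design. Let $P(z)$ be the minimizer of $\frac12\|z-\cdot\|^2+J$, that is, the proximal map of $J$.

\begin{theo}\label{th3}
Let $J$ be any proper closed convex function on $\R^p$. For almost every $(A,y)\in\R^{n\times p}\times\R^n$, the following holds. If \eqref{P} has a solution $x$ with residual $r=y-Ax\neq0$, then this solution is unique, $P$ is differentiable at $z=x+A^\Tr r$, the matrix
\[
W=\Id-B+A^\Tr AB,\qquad B=DP(z),
\]
is invertible, and $D\hmu(y)=ABW^{-1}A^\Tr$. Consequently, for almost every $A$ such that \eqref{P} is solvable for all $y$,
\[
df=\E\Big(n\,\mathbf 1_{r=0}+\tr\big(ABW^{-1}A^\Tr\big)\mathbf 1_{r\ne0}\Big).
\]
\end{theo}

\section{Relation to prior work}\label{prior}

\subsection*{Partly smooth penalties \cite{vaiter}}
Vaiter et al.\ prove \eqref{main} for partly smooth $J$, in a chart of the active manifold. They work outside a transition set, and at a solution satisfying a restricted positive definiteness condition, which in our notation is $\ker H=\{0\}$. The transition set is null under definability assumptions. Unbiasedness then follows \emph{if} the set of $y$ admitting no solution of this kind is also null. They verify this for polyhedral and group Lasso penalties, and they point out that it is not guaranteed for the nuclear norm.

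For the squared loss, Theorem~\ref{th1}(c) removes the extra hypothesis altogether. Cases (a) and (b) remove definability as well. Partial smoothness is never used, and every solution gives the right value. Theorem~\ref{th2} shows that partial smoothness alone does not imply the formula. The paper \cite{vaiter} also treats more general losses, to which we return in Section~\ref{discussion}.

\subsection*{Matrices, measures and generic designs}
Unbiased estimators for the nuclear norm are known for the identity design \cite{candes} and for orthonormal designs \cite{zhouli}. In \cite{shang}, a pseudo-inverse expression is derived by differentiating the optimality conditions, under a further assumption on the matrix involved. For the Lasso over measures, \cite{poon} assumes a non-degenerate dual certificate and a definable dictionary, or else one-dimensional Fourier measurements. Section~\ref{examples} treats both problems without these restrictions.

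The stability results of \cite{cui,smulansky} give conditions at a given $y$ for the solution map to be single-valued and Lipschitz. We use no condition of this type. For the Lasso with a generic design, implicit differentiation of the proximal fixed point equation is justified in \cite{blondel}, and Theorem~\ref{th3} does this for all convex penalties. Its uniqueness assertion is in the spirit of the Ewald--Larman--Rogers theorem \cite{elr}.

\subsection*{Marginal functions}
The regularity of a marginal function $\min_\theta f(\cdot,\theta)$ is a classical subject. Kiselman \cite{kiselman} studied it for smooth convex $f$, and showed that Lipschitz second derivatives give a twice differentiable marginal. Our case (b) is an every-minimizer form of this phenomenon. Ancona \cite{ancona} characterized properties of the marginal through the behaviour of $f$ near the minimizers, and gave an expression for its Hessian when it is $C^{1,1}$. Lemma~\ref{lem3} belongs to that line of work, and we claim no novelty for it when $d=1$. The strongly convex case is studied in \cite{ross}.

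Lemma~\ref{lem2} is Morse's decomposition lemma \cite{morse} with a parameter; see also Moreira \cite{moreira}. The counterexamples use Kuiper's corrugations \cite{kuiper} and the idea of Whitney's function that is not constant on a connected critical set \cite{whitney}.

\section{Examples}\label{examples}

\paragraph{The Lasso}
For a support $I$ and a sign vector $S$, take $\Theta=\{\theta\in\R^I:\sign\theta=S\}$, $a(\theta)=A_I\theta$ and $\tJ(\theta)=\lambda\langle S,\theta\rangle$. Then $H=A_I^\Tr A_I$, and $\Delta$ is the orthogonal projector on the span of $A_I$. Hence, for almost every $y$, every solution satisfies $\divg\hmu(y)=\rank A_I\le|I|$. In particular, the solutions with independent active columns have the smallest support.

Moreover, $\hmu$ is affine on each of finitely many polyhedra, and the set of $y$ having a solution with pattern $(I,S)$ is convex. Its intersection with the interior of a polyhedron on which $D\hmu\ne\Delta$ is convex and null, so it lies in a hyperplane. We recover the main theorem of \cite{dossal}, outside finitely many hyperplanes, in the every-solution form of \cite{tib}.

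\paragraph{The nuclear norm}
Let $X=\R^{p_1\times p_2}$ and $J=\lambda\|\cdot\|_*$. The design is arbitrary; it may, for example, be the sampling operator of matrix completion. For each $s\le\min(p_1,p_2)$, consider the polynomial chart
\[
\theta=(L,R)\in\R^{p_1\times s}\times\R^{p_2\times s},\qquad x_\theta=LR^\Tr,\qquad \tJ(\theta)=\tfrac\lambda2\big(\|L\|_F^2+\|R\|_F^2\big).
\]
It is classical that $\tJ(\theta)\ge J(x_\theta)$, with equality for balanced factors \cite{recht}. Corollary~\ref{cor1} and \eqref{defs} give the following.

\begin{cor}\label{cor2}
Let $U_1\Sigma U_2^\Tr$ be a compact singular value decomposition of any solution. Put $L=U_1\Sigma^{1/2}$, $R=U_2\Sigma^{1/2}$ and $Z=A^*(y-\hmu(y))$. Define linear operators on pairs of matrices by
\[
\Gamma(E,F)=A(ER^\Tr+LF^\Tr),\qquad \mathcal K(E,F)=(\lambda E-ZF,\ \lambda F-Z^\Tr E).
\]
For every $A$ and every $\lambda>0$, the quantity $\tr\big(\Gamma(\Gamma^*\Gamma+\mathcal K)^+\Gamma^*\big)$ equals $\divg\hmu(y)$ for almost every $y$, and is an unbiased estimator of $df$.
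\end{cor}

\paragraph{The Lasso over measures}
Let $X$ be the space of signed measures on a torus, let $J$ be $\lambda$ times the total variation, and let $Ax=\int\varphi\,dx$ for some $C^\infty$ map $\varphi$ with values in $\R^n$. A finitely supported solution always exists (see \cite{poon}). Use the countably many charts $x_\theta=\sum_{i\le s}\beta_i\delta_{t_i}$, with prescribed signs for the $\beta_i$ and $\tJ=\lambda\sum|\beta_i|$. Put $\eta=\langle y-\hmu(y),\varphi(\cdot)\rangle$. At an optimal point $\nabla\eta(t_i)=0$, so
\[
\Gamma=\big[(\varphi(t_i))_i,\ (\beta_iD\varphi(t_i))_i\big],\qquad
H=\Gamma^\Tr\Gamma+\diag\big(0,\ (-\beta_i\nabla^2\eta(t_i))_i\big).
\]
Up to a rescaling of coordinates, these are the matrices of \cite{poon}. By Corollary~\ref{cor1}, $\tr(\Gamma H^+\Gamma^\Tr)$ is unbiased for every smooth dictionary and every choice of a finitely supported solution.

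\section{Proofs}\label{proofs}
We start with three lemmas. The first shows that the Hessian formula is always a lower bound.

\begin{lem}\label{lem1}
The response is well defined and $1$-Lipschitz, and $V$ is $C^1$ with $\nabla V(y)=y-\hmu(y)$. Suppose that $\hmu$ is differentiable at $y$, and that $\theta$ is optimal for $y$ in a $C^2$ chart. Then $D\hmu(y)$ is symmetric and, for all $h\in\R^n$,
\begin{equation}\label{var}
\langle h,\Delta(y,\theta)h\rangle=\max_{\xi\in\R^d}\big(2\langle h,\Gamma\xi\rangle-\langle\xi,H\xi\rangle\big)\le\langle h,D\hmu(y)h\rangle .
\end{equation}
\end{lem}

\begin{proof}
Let $x$ and $x'$ be solutions for $y$ and $y'$. By convexity, $\langle y-Ax,A(x'-x)\rangle\le J(x')-J(x)$. Adding the symmetric inequality gives $\|Ax-Ax'\|^2\le\langle y-y',Ax-Ax'\rangle$, which proves the claims on $\hmu$. Using $x$ as a competitor for $y'$, we get
\[
V(y')\le V(y)+\langle y-\hmu(y),y'-y\rangle+\tfrac12\|y'-y\|^2 .
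\]
Exchanging $y$ and $y'$ gives the formula for $\nabla V$.

Where $\hmu$ is differentiable, $V$ is twice differentiable, so $D\hmu=\Id-\nabla^2V$ is symmetric. The nonnegative function $f-V$ vanishes at $(y,\theta)$. Hence its Hessian there is nonnegative:
\[
\langle h,D\hmu(y)h\rangle-2\langle h,\Gamma\xi\rangle+\langle\xi,H\xi\rangle\ge0\qquad\text{for all }h,\xi .
\]
It follows that $H\succeq0$ and $\ker H\subset\ker\Gamma$. The maximum in \eqref{var} is therefore attained at $\xi=H^+\Gamma^\Tr h$, and \eqref{var} follows.
\end{proof}

\begin{lem}\label{lem2}
Let $l,q\ge0$ be integers and $S\subset\R\times\R^q$. There are countably many $C^1$ maps $\Psi_i(t,\zeta)=(t,\psi_i(t,\zeta))$, defined on open sets $O_i\subset\R\times\R^{m_i}$ with $m_i\le q$, and sets $S_i\subset O_i$, such that $S=\bigcup_i\Psi_i(S_i)$ and the following holds. If $(t,\zeta)\in S_i$, and if near $\Psi_i(t,\zeta)$ a function $u$ is $C^l$ and vanishes on $S$, then
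\[
u(\Psi_i(t,\zeta'))=o(\|\zeta'-\zeta\|^l)\qquad\text{as }\zeta'\to\zeta .
\]
\end{lem}

\begin{proof}
If $l=0$ or $q=0$, take the identity map. Otherwise we use induction on $l+q$. Write points as $(t,w)$. Let $S'$ be the set of $z\in S$ such that $\partial_wu(z)=0$ for every $u$ which, near $z$, is $C^l$ and vanishes on $S$.

Apply the case $(l-1,q)$ to $S'$. If $u$ is $C^l$ and vanishes on $S$ near $\Psi_i(t,\zeta)\in S'$, then $\partial_wu$ is $C^{l-1}$ and vanishes on $S'$ near that point. Thus $\partial_\zeta(u\circ\Psi_i)(t,\zeta')=o(\|\zeta'-\zeta\|^{l-1})$. Integrating along the segment from $\zeta$ to $\zeta'$ gives the required estimate.

Now let $z\in S\setminus S'$. By the implicit function theorem, $z$ has an open neighbourhood $N$ such that, after permuting the $w$-coordinates, $S\cap N$ lies in the image of a $C^l$ map $\Psi(t,w')=(t,w',\chi(t,w'))$, with $w'\in\R^{q-1}$. Apply the case $(l,q-1)$ to $\Psi^{-1}(S\cap N)$ and compose the resulting maps with $\Psi$. They have the required property, since $u\circ\Psi$ is $C^l$ whenever $u$ is. Countably many such $N$ cover $S\setminus S'$.
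\end{proof}

For the next lemma, let $F\in C^k(\R\times\Theta)$ with $2\le k<\infty$, and let $g\in C^1(\R)$ satisfy $F(t,\theta)\ge g(t)$ everywhere. A \emph{contact point} is a pair $(t,\theta)$ such that $F(t,\theta)=g(t)$ and $g''(t)$ exists. At such a point $F-g$ is minimal. Hence $F_\theta=0$, $F_t=g'(t)$, $F_{\theta\theta}\succeq0$, and
\[
g''(t)\le\mathcal S(t,\theta):=\min_{\xi\in\R^d}\ \nabla^2F(t,\theta)\big[(1,\xi),(1,\xi)\big].
\]
Let $\mathcal B$ be the set of contact points at which this inequality is strict.

\begin{lem}\label{lem3}
\begin{enumerate}
\item[(a)] The set $\{z\in\mathcal B:\dim\ker F_{\theta\theta}(z)\le k-1\}$ has a Lebesgue null projection on the $t$-axis.
\item[(b)] If $k\ge3$, $\Theta$ is convex and every $F(t,\cdot)$ is convex, then the projection of $\mathcal B$ on the $t$-axis is countable.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix $q\le k-1$, and let $\mathcal B_q$ be the part of $\mathcal B$ where $\dim\ker F_{\theta\theta}=q$. It suffices to treat $\mathcal B_q$ near one of its points $z_0$.

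\emph{Step 1: removing the nondegenerate directions.} Choose linear coordinates $\theta=(u,w)$ such that $\{u=0\}=\ker F_{\theta\theta}(z_0)$ and $w\in\R^q$. Near $z_0$ we have $F_{uu}\succ0$, and the equation $F_u=0$ is equivalent to $u=u(t,w)$ for a $C^{k-1}$ map $u(\cdot)$. Put $\bar F(t,w)=F(t,u(t,w),w)$. Its gradient is $(F_t,F_w)$ evaluated at $(t,u(t,w),w)$, so $\bar F$ is $C^k$. Its Hessian is the Schur complement of $F_{uu}$ in $\nabla^2F$.

The points of $\mathcal B_q$ near $z_0$ have the form $(t,u(t,w),w)$. Let $S$ be the set of the corresponding pairs $(t,w)$. On $S$, the $q\times q$ matrix $\bar F_{ww}$ has a kernel of dimension $q$, so it is zero. Also $\mathcal S=\min_\omega\nabla^2\bar F[(1,\omega),(1,\omega)]$ is finite, which forces $\bar F_{tw}=0$ and $\mathcal S=\bar F_{tt}$. Therefore the $C^{k-1}$ function $M=\bar F_t$ satisfies
\begin{equation}\label{M}
M(t,w)=g'(t),\qquad M_w(t,w)=0,\qquad M_t(t,w)\ne g''(t)\qquad\text{on }S .
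\end{equation}

\emph{Step 2: flatness.} Apply Lemma~\ref{lem2} to $S$ with $l=k-2$. Fix $i$, and write $m=m_i\le k-1$ and $\bar M=M\circ\Psi_i$. Let $(t,\zeta)\in S_i$. The entries of $M_w$ are $C^{k-2}$ and vanish on $S$, so $\partial_\zeta\bar M(t,\zeta')=o(\|\zeta'-\zeta\|^{k-2})$. By integration,
\[
\bar M(t,\zeta')-\bar M(t,\zeta)=o(\|\zeta'-\zeta\|^{k-1}).
\]
Moreover $\bar M$ is $C^1$, and $\partial_t\bar M(t,\zeta)=M_t(\Psi_i(t,\zeta))$ because $M_w=0$ there. Hence, as $(t',\zeta')\to(t,\zeta)$ within $S_i$,
\[
g'(t')-g'(t)=\bar M(t',\zeta')-\bar M(t,\zeta)=\big(M_t(\Psi_i(t,\zeta))+o(1)\big)(t'-t)+o(\|\zeta'-\zeta\|^{k-1}).
\]
The left side is $(g''(t)+o(1))(t'-t)$. By the last relation in \eqref{M},
\begin{equation}\label{flat}
|t'-t|=o(\|\zeta'-\zeta\|^{k-1}).
\end{equation}

\emph{Step 3: covering.} By \eqref{flat}, $S_i$ is a countable union of sets $T$ of diameter at most $1$, on each of which $|t'-t|\le\|\zeta'-\zeta\|^{k-1}$ for all pairs of points. If $m=0$, then $T$ has at most one point. Let $m\ge1$ and $\epsilon>0$. For an integer $L\geq1$, let $T_L$ be the set of $(t,\zeta)\in T$ such that
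\[
|t'-t|\le\epsilon\|\zeta'-\zeta\|^m\qquad\text{for all }(t',\zeta')\in T\text{ with }\|\zeta'-\zeta\|\le\sqrt m/L .
\]
Within $T$, $\zeta'\to\zeta$ implies $t'\to t$. So \eqref{flat} and $m\le k-1$ show that $T_L$ increases to $T$. The $\zeta$-projection of $T$ lies in a unit cube, which we cut into $L^m$ equal cubes. The points of $T_L$ above one small cube have their $t$-coordinates in an interval of length $\epsilon(\sqrt m/L)^m$. Thus the $t$-projection of $T_L$ has outer measure at most $\epsilon m^{m/2}$. Outer measure is continuous along increasing unions, so the same bound holds for $T$. Letting $\epsilon\to0$ proves (a), since $\Psi_i$ preserves $t$.

(b) For each open ball $U\subset\Theta$ with rational centre and radius, let $E_U$ be the set of $t$ such that $F(t,\theta)=g(t)$ for some $\theta\in U$. The isolated points of all the sets $E_U$ form a countable set. Let $(t,\theta)$ be a contact point with $t$ outside this set. Then there are $\tau_i\to0$, $\tau_i\ne0$, and $\theta_i\to\theta$ with $F(t+\tau_i,\theta_i)=g(t+\tau_i)$.

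Let $\xi$ attain the minimum defining $\mathcal S(t,\theta)$, so that $F_{\theta t}+F_{\theta\theta}\xi=0$ at $(t,\theta)$. Since $F_\theta$ is $C^2$, we have $F_\theta(t+\tau_i,\theta+\tau_i\xi)=O(\tau_i^2)$. Convexity now gives
\begin{align*}
g(t+\tau_i)&\ge F(t+\tau_i,\theta+\tau_i\xi)-O(\tau_i^2)\,\|\theta_i-\theta-\tau_i\xi\|\\
&=g(t)+g'(t)\tau_i+\tfrac12\mathcal S(t,\theta)\tau_i^2+o(\tau_i^2).
\end{align*}
Hence $g''(t)\ge\mathcal S(t,\theta)$, and $(t,\theta)\notin\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $k=\infty$, replace $k$ by $d+3$. By Rademacher's theorem, $\hmu$ is differentiable almost everywhere. By Lemma~\ref{lem1}, $D\hmu-\Delta$ is then symmetric and positive semidefinite at every optimal point. It is enough to show that its diagonal vanishes.

\emph{Cases (a) and (b).} Let $e_i$ be a coordinate vector. Let $N_i$ be the set of differentiability points $y$ having an optimal $\theta$ that satisfies (a) or (b) and $\Delta_{ii}(y,\theta)<(D\hmu(y))_{ii}$. As the projection of a Borel set, $N_i$ is Lebesgue measurable. For a fixed $y_0$, put
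\[
F(t,\theta)=f(y_0+te_i,\theta),\qquad g(t)=V(y_0+te_i).
\]
If $y=y_0+te_i\in N_i$ and $\theta$ is as above, then Lemma~\ref{lem1} gives
\[
g''(t)=1-(D\hmu(y))_{ii}<1-\Delta_{ii}(y,\theta)=\mathcal S(t,\theta),
\]
so $(t,\theta)\in\mathcal B$. Here $F_{\theta\theta}=H$, and $F(t,\cdot)$ is convex in case (b). By Lemma~\ref{lem3}, every line parallel to $e_i$ meets $N_i$ in a null set. By Fubini's theorem, $N_i$ is null.

\emph{Case (c).} We use cell decomposition \cite[\S4]{dries}: for every finite $l$, the domain of a definable map is a finite union of images of definable $C^l$ embeddings $\iota$ of open subsets of Euclidean spaces, such that the map composed with each $\iota$ is $C^l$. Apply this to $(a,\tJ)$ with $l=d+2$. Each $\iota$ gives a $C^{d+2}$ chart of dimension at most $d$, to which case (a) applies.

Let $\theta=\iota(\theta')$ be optimal for $y$. Since $\nabla_\theta f(y,\theta)=0$, the new chart has $\Gamma'=\Gamma\,D\iota$ and $H'=(D\iota)^\Tr H\,D\iota$. By \eqref{var}, $\Delta'\preceq\Delta\preceq D\hmu(y)$. Outside finitely many null sets we have $\Delta'=D\hmu(y)$, and hence $\Delta=D\hmu(y)$.
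\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Intersect the countably many sets $G$ and use \eqref{stein}. If $J$ is definable, a $C^2$ cell decomposition of $J$ on its domain gives finitely many definable charts, with $\tJ(\theta)=J(x_\theta)$, that cover this domain. The map $\hmu$ is definable, so it is $C^1$ outside a closed definable null set. The set of $y$ where \eqref{main} fails for some optimal point is definable and null. A definable null set has dimension at most $n-1$, and so does its closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(i)]
We construct the convex conjugate $\Phi$ of $J$, as a function of $(s,v)\in\R\times\R^2$. We identify $\R^2$ with $\mathbb C$. Unless stated otherwise, the constants in $O(\cdot)$ are absolute.

\emph{Step 1: plane curves whose speed tends to infinity.} Let $\alpha\in(0,1/2]$, to be fixed later. For $j\ge1$ put
\[
\alpha_j=\frac{\alpha}{\sqrt j},\qquad c_j=\frac1{2\pi}\int_0^{2\pi}e^{\mathrm i\alpha_j\cos u}\,du,\qquad b_j(u)=\int_0^u\big(c_j^{-1}e^{\mathrm i\alpha_j\cos u'}-1\big)\,du' .
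\]
The number $c_j$ is real and lies in $[1-\alpha_j^2/4,\,1-\alpha_j^2/5]$. The function $b_j$ is periodic, and $b_j$, $b_j'$, $b_j''$ are $O(\alpha_j)$. Let $R_0=1$ and $R_j=R_{j-1}/c_j$. Then $R_j\uparrow\infty$, because $\sum\alpha_j^2=\infty$. Define $\gamma_0(s)=s$ and
\[
\gamma_j=\gamma_{j-1}+d_j,\qquad d_j(s)=N_j^{-1}\gamma_{j-1}'(s)\,b_j(N_js).
\]
All derivatives of positive order of each $\gamma_j$ are bounded on $\R$. If $\gamma_{j-1}$ is fixed and $N_j\to\infty$, then
\[
\gamma_j'(s)-c_j^{-1}e^{\mathrm i\alpha_j\cos(N_js)}\gamma_{j-1}'(s)\to0\quad\text{uniformly in }s .
\]
Put $\kappa_j=|\gamma_j'|/R_j$, $\rho_0=1$ and $\rho_j=1/(N_jR_j)$. We can choose the $N_j$ successively so large that
\begin{gather*}
\sup|\kappa_j-\kappa_{j-1}|\le 2^{-j}/10,\qquad d_j^{(m)}=O(\alpha_jR_jN_j^{m-1})\quad(m=0,1,2),\\
\rho_j\le\rho_{j-1}/4,\qquad \rho_j\sup|\gamma_{j-1}''|\le\alpha_j,\qquad R_j/N_j\le2^{-j}.
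\end{gather*}
Then $\gamma_j\to\gamma$ and $\kappa_j\to\kappa$ uniformly. The limits are continuous, and all the $\kappa_j$ and $\kappa$ take values in $[0.9,1.1]$.

\emph{Step 2: the function $\Phi$.} Fix a smooth function $\chi$ on $\R^2$, equal to $1$ for $|v|\le1/2$ and to $0$ for $|v|\ge1$. Set
\[
\Phi_j(s,v)=\tfrac12s^2+\langle\gamma_j(s),v\rangle+R_j^2|v|^2,\qquad
E_j=\chi(v/\rho_j)(\Phi_j-\Phi_{j-1}),\qquad \Phi=\Phi_0+\sum_{j\ge1}E_j .
\]
We have $\Phi(s,0)=s^2/2$, and $\Phi$ is smooth off the axis $\{v=0\}$. It equals $\Phi_0$ for $|v|>\rho_1$, and it equals $\Phi_{j-1}+E_j$ near the shell $\rho_{j+1}<|v|\le\rho_j$. Since
\[
\Phi_j-\Phi_{j-1}=\langle d_j(s),v\rangle+(R_j^2-R_{j-1}^2)|v|^2,\qquad R_j^2-R_{j-1}^2=O(\alpha_j^2R_j^2),
\]
the Leibniz rule gives
\[
\partial_s^m\partial_v^lE_j=O\big(\alpha_jN_j^{m-2}\rho_j^{-l}\big)\qquad(m+l\le2).
\]
Let $D_j=\diag(1,R_{j-1},R_{j-1})$. On the $j$th shell we obtain
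\begin{gather}
\nabla\Phi(s,v)=\big(s,\gamma_{j-1}(s)\big)+O(2^{-j}),\label{grad}\\
D_j^{-1}\,\nabla^2\Phi(s,v)\,D_j^{-1}=\begin{pmatrix}1&e^\Tr\\ e&2\Id\end{pmatrix}+O(\alpha_j),\qquad e=\frac{\gamma_{j-1}'(s)}{R_{j-1}},\quad |e|=\kappa_{j-1}(s).\label{hess}
\end{gather}
For $|v|>\rho_1$, formula \eqref{hess} holds with $j=1$ and no error term. As $|e|\le1.1$, the block matrix has all its eigenvalues above $0.29$. We fix $\alpha$ so small that $\nabla^2\Phi\succeq\Id/4$ off the axis.

The function $\Phi$ is continuous, and by \eqref{grad} its gradient extends continuously to the axis. So $\Phi\in C^1(\R^3)$ and
\begin{equation}\label{axis}
\nabla\Phi(s,0)=(s,\gamma(s)).
\end{equation}
Strong monotonicity of $\nabla\Phi$ holds along segments that avoid the axis, and by continuity along all segments. Thus $\Phi$ is strongly convex.

\emph{Step 3: the penalty.} Let $J=\Phi^*$. Since $\Phi$ is finite, $C^1$ and strongly convex, $J$ is finite, strictly convex and coercive, and $\nabla J=(\nabla\Phi)^{-1}$ is a Lipschitz homeomorphism. Off the closed null set $\{(s,\gamma(s)):s\in\R\}$, the function $J$ is smooth and $\nabla^2J\circ\nabla\Phi=(\nabla^2\Phi)^{-1}$. Inverting \eqref{hess} and using $R_j\to\infty$ and $\alpha_j\to0$, we find
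\[
(\nabla^2\Phi(s,v))^{-1}\longrightarrow\diag\Big(\frac{2}{2-\kappa(s)^2},\,0,\,0\Big)\qquad\text{as }v\to0,\text{ uniformly in }s .
\]
The derivative of the Lipschitz map $\nabla J$ therefore coincides almost everywhere with a continuous function. Hence $J$ is $C^2$, and the above limit is its Hessian at $(s,\gamma(s))$.

By \eqref{axis}, the point $x=(y/2,\gamma(y/2))$ satisfies $\nabla J(x)=(y/2,0,0)=A^\Tr(y-Ax)$. It is thus the unique solution, and $\hmu(y)=y/2$. Finally, with $\kappa=\kappa(y/2)$,
\[
A\big(A^\Tr A+\nabla^2J(x)\big)^+A^\Tr=\frac{2-\kappa^2}{4-\kappa^2}\le\frac{1.19}{3.19}<\frac25 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}(ii)]
Here constants may depend on $k$. Choose $\rho$ with $2^{-k/(k-1)}<\rho<1/2$. Then $2^{-k}\rho^{1-k}<1$ and $2^{-k}<\rho$.

\emph{Step 1: a Cantor set.} We define boxes $Q=I_Q\times C_Q\subset\R\times\R^k$. Generation $0$ consists of $[0,1]\times[0,1]^k$. In generation $j$, the interval $I_Q$ has length $2^{-kj}$ and the cube $C_Q$ has side $\rho^j$. The children of $Q$ are obtained by cutting $I_Q$ into $2^k$ equal closed intervals and pairing them with the $2^k$ corner subcubes of $C_Q$ of side $\rho^{j+1}$. Let $K$ be the compact set of points that lie in a box of every generation. It has a point above every $t\in[0,1]$, and exactly one if $t$ is not a dyadic rational.

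\emph{Step 2: a $C^k$ function.} Let $\eta=(1-2\rho)/3$, and measure distances in the sup-norm. For $Q$ of generation $j$, take a smooth $\chi_Q$ with values in $[0,1]$, equal to $1$ within distance $\eta\rho^j/2$ of $Q$, supported within distance $\eta\rho^j$ of $Q$, and whose derivatives of order $m\le k$ are $O(\rho^{-jm})$. The supports in one generation are disjoint. If $Q^-$ is the parent of $Q$, then $\chi_{Q^-}=1$ on the support of $\chi_Q$.

Let $s_Q=\min I_Q$ and $p_Q(t)=(t-s_Q)^2/2$, with $p_{Q^-}=0$ when $Q$ is the root. Define
\[
\phi(t,w)=\sum_Q\chi_Q(t,w)\big(p_Q(t)-p_{Q^-}(t)\big).
\]
For $j\ge1$, the function $p_Q-p_{Q^-}$ is affine with slope $O(2^{-kj})$, and it is $O(2^{-kj}\rho^j)$ on the support of $\chi_Q$. Generation $j$ therefore contributes $O((2^{-k}\rho^{1-k})^j)$ in $C^k$ norm. So the series converges in $C^k$, and $\phi$ has compact support.

The sum over the generations up to $j$ is a combination of the $p_Q$ with nonnegative weights. These weights are $\chi_Q$ in generation $j$, and $\chi_Q$ minus the sum of the cut-offs of its children in earlier generations. Hence $\phi\ge0$. Near a point $(t,w)\in K$, this partial sum equals $p_Q$, where $Q$ is the box of generation $j$ containing the point, and $s_Q\to t$ as $j\to\infty$. Consequently
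\begin{equation}\label{jet}
\phi=0,\qquad\nabla\phi=0,\qquad\nabla^2\phi=\diag(1,0,\dots,0)\qquad\text{on }K .
\end{equation}

\emph{Step 3: the penalty.} Identify $\R^k$ with the unit sphere $\mathbb S^k\subset\R^{k+1}$ minus a point, by stereographic projection, and extend $\phi$ by zero. Let $\delta\ge0$ be a $C^\infty$ function on $\R\times\mathbb S^k$ whose zero set is $K$. On $Z=[-1,2]\times\mathbb S^k$ put
\[
\psi(t,\omega)=\tfrac12t^2+\epsilon\,(\phi+\delta^2)(t,\omega),
\]
where $\epsilon>0$ is so small that $\psi_{tt}\ge1/2$. Let $J$ be the convex envelope of $\psi$. That is, $J(x)$ is the minimum of $\sum\lambda_i\psi(x_i)$ over the convex combinations $x=\sum\lambda_ix_i$ of points of $Z$, and $J(x)=+\infty$ if there is none. Since $Z$ is compact, $J$ is closed and the minimum is attained. Each $\omega\in\mathbb S^k$ is an extreme point of the unit ball and $\psi(\cdot,\omega)$ is convex, so $J=\psi$ on $Z$.

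By Jensen's inequality, $J(x)\ge(Ax)^2/2$, with equality exactly when $x$ is a convex combination of points of $K$ lying above $Ax$. Hence, for $y\in(0,2)$, we have $\hmu(y)=y/2$. If $y$ is not dyadic, the only solution is the point of $K$ above $y/2$. In the coordinates $(t,w)$, \eqref{jet} gives
\[
\Gamma=(1,0,\dots,0),\qquad H=\diag(2+\epsilon,0,\dots,0).
\]
So $\dim\ker H=k$ and $\Delta=1/(2+\epsilon)$. Both quantities are invariant under changes of coordinates.

\emph{Step 4: partial smoothness.} For $x=(t,\omega)\in\mathcal M$ and $\nu\in\R$, let $v_\nu(x)=\nabla_{\mathcal M}\psi(x)+\nu(0,\omega)$, where $\nabla_{\mathcal M}$ is the tangential gradient. For $x'=(t',\omega')\in Z$, let
\[
\psi_{x,\nu}(x')=\psi(x')-\psi(x)-\langle v_\nu(x),x'-x\rangle=\psi_{x,0}(x')+\tfrac\nu2\|\omega'-\omega\|^2 .
\]
The subgradients of $J$ at $x$ are exactly the $v_\nu(x)$ for which $\psi_{x,\nu}\ge0$ on $Z$. The function $\psi_{x,\nu}$ is critical at $x$, and it is at least $(t'-t)^2/4$ on the segment $\{\omega'=\omega\}$. For large $\nu$, its Hessian at $x$ is therefore positive definite and, by compactness, it is nonnegative on $Z$. So the admissible $\nu$ form a half-line $[\nu_0(x),\infty)$, and $\partial J(x)$ is parallel to the normal line of $\mathcal M$.

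If $\nu>\nu_0(x)$, then $x$ is the unique minimizer of $\psi_{x,\nu}$ and is nondegenerate. For $\tilde x\in\mathcal M$ near $x$, the function $\psi_{\tilde x,\nu}$ is $C^2$-close to $\psi_{x,\nu}$ and critical at $\tilde x$, so it is minimized at $\tilde x$. Thus $v_\nu(\tilde x)\in\partial J(\tilde x)$. This proves that $\partial J$ is inner semicontinuous relative to $\mathcal M$. Outer semicontinuity holds because the graph of $\partial J$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
A point $x$ solves \eqref{P} with residual $r=y-Ax$ if and only if $A^\Tr r\in\partial J(x)$. With $z=x+A^\Tr r$, this reads
\begin{equation}\label{kkt}
x=P(z),\qquad A^\Tr r=z-P(z).
\end{equation}
By symmetry, it suffices to consider solutions with $r_1\ne0$. Let $A_1,\dots,A_n\in\R^p$ be the rows of $A$. On the open set $\{r_1\ne0\}$, define
\[
\Lambda(z,r,A_2,\dots,A_n)=\big(A,\ r+AP(z)\big),\qquad\text{where}\quad A_1=\frac1{r_1}\Big(z-P(z)-\sum_{i\ge2}r_iA_i\Big).
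\]
This is a locally Lipschitz map between spaces of the same dimension $np+n$. By \eqref{kkt}, every solution with $r_1\neq0$ gives a preimage of $(A,y)$.

The points where $P$ is not differentiable at $z$ form a null set, whose image under $\Lambda$ is null. By the area formula \cite[3.2.3]{federer}, the set where $D\Lambda$ exists and is singular also has a null image. Take $(A,y)$ outside these two images, and let $x$ be a solution with $r_1\ne0$. Then $B=DP(z)$ exists and $D\Lambda$ is invertible at the corresponding preimage.

Suppose that $W\zeta=0$. Consider the direction $\dot z=\zeta$, $\dot r=-AB\zeta$, $\dot A_i=0$ for $i\ge2$. Along it,
\[
r_1\dot A_1=(\Id-B)\zeta-A^\Tr\dot r=W\zeta=0,\qquad \dot y=\dot r+AB\zeta=0 .
\]
This direction is in the kernel of $D\Lambda$, so $\zeta=0$. Hence $W$ is invertible.

Let $\Xi(z')=z'-P(z')+A^\Tr AP(z')$, so that $D\Xi(z)=W$. If $x'$ solves $(\mathrm P(y'))$, then $z'=x'+A^\Tr(y'-Ax')$ satisfies $x'=P(z')$ and $\Xi(z')=A^\Tr y'$. For $z'$ near $z$ we have $\|\Xi(z')-\Xi(z)\|\ge c\|z'-z\|$, with $c>0$. Taking $y'=y$ shows that $x$ is isolated in the convex set of solutions. So it is the only solution.

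A closed convex function with a unique minimizer grows at least linearly. Therefore $(\mathrm P(y'))$ has solutions for $y'$ near $y$, and they tend to $x$ as $y'\to y$. It follows that
\[
z'-z=W^{-1}A^\Tr(y'-y)+o(\|y'-y\|).
\]
Since $\hmu(y')=AP(z')$, this gives $D\hmu(y)=ABW^{-1}A^\Tr$.

Finally, a Lipschitz map has zero derivative almost everywhere on its zero set, so $D\hmu=\Id$ almost everywhere on $\{r=0\}$. The formula for $df$ follows from Fubini's theorem and \eqref{stein}.
\end{proof}

\section{Discussion}\label{discussion}
The Lasso formula of \cite{dossal} is one instance of a general fact: for almost every observation, every solution carries the whole Jacobian of the response in its second-order data. This holds for all designs when the penalty is definable or is smooth enough along the solutions, and for almost all designs when it is merely closed and convex. Theorem~\ref{th2} shows that it cannot hold for all designs and all convex penalties at once.

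The proof of Theorem~\ref{th1} uses the loss only through the identities $\nabla_y\nabla_\theta f=-\Gamma$ and $\nabla_y^2f-\nabla^2V=D\hmu$, together with the local Lipschitz continuity of $\hmu$. These also hold for the losses $\ell(Ax)-\langle y,Ax\rangle$ of generalized linear models, with $\ell$ smooth and $\nabla^2\ell\succ0$, on any open set of $y$ where solutions exist. So cases (a) and (b) extend to these losses, and so does case (c) when $\ell$ is definable. We have not treated the more general losses of \cite{vaiter}.

Two questions remain. Our thresholds are optimal among integer orders of smoothness, and we have not determined them on the H\"older scale. Also, outside the definable case we only know that the exceptional set is null, and it would be useful to have a description as explicit as the one available for the Lasso.

\begin{thebibliography}{99}
\bibitem{ancona} Ancona, A. (1995). Ombres. Convexit\'e, r\'egularit\'e et sous-harmonicit\'e. Ark. Mat. 33, 1--44.
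\bibitem{blondel} Blondel, M., Berthet, Q., Cuturi, M., Frostig, R., Hoyer, S., Llinares-L\'opez, F., Pedregosa, F. and Vert, J.-P. (2021). Efficient and modular implicit differentiation. arXiv:2105.15183.
\bibitem{candes} Cand\`es, E. J., Sing-Long, C. A. and Trzasko, J. D. (2013). Unbiased risk estimates for singular value thresholding and spectral estimators. IEEE Trans. Signal Process. 61, 4643--4657.
\bibitem{cui} Cui, Y., Hoheisel, T., Nghia, T. T. A. and Sun, D. (2024). Lipschitz stability of least-squares problems regularized by functions with $\mathcal C^2$-cone reducible conjugates. arXiv:2409.13118.
\bibitem{dossal} Dossal, C., Kachour, M., Fadili, M. J., Peyr\'e, G. and Chesneau, C. (2013). The degrees of freedom of the Lasso for general design matrix. Statist. Sinica 23, 809--828.
\bibitem{dries} van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. Duke Math. J. 84, 497--540.
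\bibitem{efron} Efron, B. (1986). How biased is the apparent error rate of a prediction rule? J. Amer. Statist. Assoc. 81, 461--470.
\bibitem{elr} Ewald, G., Larman, D. G. and Rogers, C. A. (1970). The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space. Mathematika 17, 1--20.
\bibitem{federer} Federer, H. (1969). Geometric Measure Theory. Springer.
\bibitem{kiselman} Kiselman, C. O. (1986). How smooth is the shadow of a smooth convex body? J. London Math. Soc. (2) 33, 101--109.
\bibitem{kuiper} Kuiper, N. H. (1955). On $C^1$-isometric imbeddings I. Indag. Math. 17, 545--556.
\bibitem{lewis} Lewis, A. S. (2002). Active sets, nonsmoothness, and sensitivity. SIAM J. Optim. 13, 702--725.
\bibitem{moreira} Moreira, C. G. T. de A. (2001). Hausdorff measures and the Morse--Sard theorem. Publ. Mat. 45, 149--162.
\bibitem{morse} Morse, A. P. (1939). The behavior of a function on its critical set. Ann. of Math. 40, 62--70.
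\bibitem{poon} Poon, C. and Peyr\'e, G. (2019). Degrees of freedom for off-the-grid sparse estimation. arXiv:1911.03577.
\bibitem{recht} Recht, B., Fazel, M. and Parrilo, P. A. (2010). Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. SIAM Rev. 52, 471--501.
\bibitem{ross} Ross, J. and Witt Nystr\"om, D. (2018). Differentiability of the argmin function and a minimum principle for semiconcave subsolutions. arXiv:1808.04402.
\bibitem{shang} Shang, P., Kong, L. and Ma, Y. (2024). Tuning parameter selection for the adaptive nuclear norm regularized trace regression. arXiv:2405.06889.
\bibitem{smulansky} Smulansky, L., Hoheisel, T. and Nghia, T. T. A. (2026). Stability results for regularized least-squares problems via generalized Hessian expressions and monotone generalized equations. arXiv:2606.00526.
\bibitem{stein} Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. Ann. Statist. 9, 1135--1151.
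\bibitem{tib} Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems. Ann. Statist. 40, 1198--1232.
\bibitem{vaiter} Vaiter, S., Deledalle, C., Fadili, J., Peyr\'e, G. and Dossal, C. (2017). The degrees of freedom of partly smooth regularizers. Ann. Inst. Statist. Math. 69, 791--832.
\bibitem{whitney} Whitney, H. (1935). A function not constant on a connected set of critical points. Duke Math. J. 1, 514--517.
\bibitem{zhouli} Zhou, H. and Li, L. (2014). Regularized matrix regression. J. Roy. Statist. Soc. Ser. B 76, 463--483.
\bibitem{zou} Zou, H., Hastie, T. and Tibshirani, R. (2007). On the ``degrees of freedom'' of the lasso. Ann. Statist. 35, 2173--2192.
\end{thebibliography}
\end{document}
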